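\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qe}{q_{\mathrm{ell}}}
\newcommand{\qp}{q_{\mathrm{par}}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal $L^q$-regularity for quasilinear Hamilton-Jacobi equations]{On the optimal $L^q$-regularity for parabolic and elliptic Hamilton-Jacobi equations driven by the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
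We solve P.-L. Lions' maximal regularity problem for $\partial_tu-\Delta_pu+H(x,t,Du)=f$ on the torus, for every $p>1$ and every growth $\gamma>\max\{1,p-1\}$ of $H$ in the gradient. The datum $f\in L^q$ controls $|Du|^\gamma$ in $L^q$ for all $q>1$ down to the scaling exponent, which is included for equi-integrable data, and the estimate fails below it. The Hamiltonian need not be convex. We prove the corresponding stationary result, and for the Dirichlet problem we give a necessary and sufficient condition for the estimate to hold up to the boundary. For $p=2$ this settles the end-point case with quadratic growth and the question of global bounds with superquadratic growth. The proof uses no duality: a decomposition of Br\'ezis-Strauss type reduces maximal regularity to a Lipschitz estimate with bounded data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study a priori estimates in Lebesgue spaces for the quasilinear viscous Hamilton-Jacobi equation
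\begin{equation}\label{par}
\begin{cases}
\partial_tu-\Delta_pu+H(x,t,Du)=f(x,t)&\text{in }Q=\T\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\T,
\end{cases}
\end{equation}
and for its stationary version
\begin{equation}\label{ell}
\begin{cases}
-\Delta_pu+H(x,Du)=f(x)&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega .
\end{cases}
\end{equation}
Here $\Delta_pu=\dv(|Du|^{p-2}Du)$, and $\Omega$ is either a bounded $C^2$ domain of $\R^d$ or the flat torus $\T$, in which case there is no boundary condition. Throughout the paper
\[
p>1,\qquad \gamma>\max\{1,p-1\},\qquad \nu:=\gamma-p+1,
\]
and $H$ is a Carath\'eodory function such that
\begin{equation}\label{H}\tag{H}
C_H^{-1}|\xi|^\gamma-C_H\leq H(\cdot,\xi)\leq C_H(|\xi|^\gamma+1).
\end{equation}
The maximal regularity problem asks whether $f\in L^q$ controls $|Du|^\gamma$ in the same space. Its natural limit comes from scaling. For $H=|\xi|^\gamma$ the equation is invariant under
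\begin{equation}\label{scal}
\hat u(x,t)=\ell^{\gamma-p}u(\ell^{-\nu}x,\ell^{p-2\gamma}t),\qquad \hat f(x,t)=\ell^{-\gamma}f(\ell^{-\nu}x,\ell^{p-2\gamma}t),
\end{equation}
which divides gradients by $\ell$. The $L^q$ norm of the datum is preserved when $q$ equals
\[
\qp:=\frac{d\nu+2\gamma-p}{\gamma}\quad\text{for \eqref{par}},\qquad \qe:=\frac{d\nu}{\gamma}\quad\text{for \eqref{ell}} .
\]
For $p=2$ these are $(d+2)/\gamma'$ and $d/\gamma'$.

For the Laplacian, P.-L. Lions proved Lipschitz estimates for $q>d$ in \cite{Lions85} and conjectured maximal regularity for $q>d/\gamma'$ in \cite{LionsSeminar}. The periodic case with $q>2$ is due to Cirant and Goffi \cite{CGell}. Goffi \cite{G} treated the Dirichlet problem for $\gamma\leq2$, reaching the end-point $q=d/\gamma'$ when $\gamma<2$. For $\gamma>2$, interior estimates were proved by Cirant and Verzini \cite{CV}, and the periodic end-point case by Kong \cite{Kong}. The parabolic problem was studied in \cite{CGpar} and, for $\gamma>2$, by Cirant \cite{Cir} and by Kong and Zeng \cite{KZ}. Two questions raised in \cite{G} are not covered by these works. One is the end-point case for general Hamiltonians with $\gamma=2$, that is $q=d/2$ or $q=(d+2)/2$. The other is the validity of global bounds for the Dirichlet problem when $\gamma>2$.

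Much less is known for $p\neq2$, where the duality with a Fokker-Planck equation used in \cite{CGpar,G} is not available. The stationary problem was treated in \cite{CGL} by the integral Bernstein method, for $p\geq2$, $q>\qe$ and Neumann conditions. For the evolution problem, Goffi and Leonori \cite{GL} obtained maximal regularity in the sublinear range $\gamma<\max\{\frac p2,p-1-\frac{p-2}{d+2}\}$. The recent survey \cite[Section 2]{G26} lists as open the stationary problem for $p<2$ and the parabolic problem for all larger $\gamma$.

We prove maximal regularity for \eqref{par} for all $p$ and $\gamma$ as above and all $q>1$ with $q\geq\qp$ (Theorem \ref{main}), and we show that this range is optimal. We then prove the stationary result for $q\geq\qe$, with a necessary and sufficient condition in the presence of a boundary (Theorem \ref{main2}). For $p=2$ these theorems answer the two questions from \cite{G}. In the time-dependent case we need $H$ to be Lipschitz in $x$.

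The method has two parts. First, for each level $M$ we construct a function $v$ which solves a $p$-Laplace equation with right-hand side bounded by $2M$ and \emph{coincides} with $u$ outside a small set. This reduces the problem, for every $q>1$, to a Lipschitz bound on $v$. The construction rests on the $L^1$ estimate of Br\'ezis and Strauss \cite{BS}. The idea of using an obstacle problem in place of the Calder\'on-Zygmund decomposition comes from the work of Ouyang, Spector and Stockdale \cite{OSS} on Riesz transforms; see also \cite{BSD}. Our induction on $M$ is related to the continuity arguments of \cite{GMP,CGell}.

The second part is the Lipschitz bound. In the parabolic case it cannot come from a local argument, since $\xi\cdot x-|\xi|^\gamma t$ solves the homogeneous model equation for every $\xi$. We show that the effect of the datum on $v$ grows sublinearly in time, and we combine this with the regularizing effect of the Hamiltonian, for which see \cite{LionsReg,BL}. This transfers information from the size of the torus down to the scale selected by \eqref{scal}, in the spirit of large-scale regularity in homogenization \cite{AL}. In the stationary case we use blow-up and Liouville theorems, as in \cite{CV}.

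\textit{Plan of the paper}. The results are stated in Section \ref{sec:main}, and their sharpness is discussed in Section \ref{sec:sharp}. Sections \ref{sec:par} and \ref{sec:ell} contain the parabolic and the stationary proofs. Section \ref{sec:open} lists some consequences and the cases left open. The classical facts we use are stated in Appendix \ref{app}.

\section{Main results}\label{sec:main}
A \emph{strong solution} of \eqref{par} is a distributional solution $u\in C([0,T];L^1(\T))\cap L^p(0,T;W^{1,p}(\T))$ with $|Du|^\gamma\in L^q(Q)$. A strong solution of \eqref{ell} is a distributional solution $u\in W_0^{1,p}(\Omega)$ with $|Du|^\gamma\in L^q(\Omega)$. These requirements are qualitative, and none of these norms enters the estimates. We set
\[
\Phi_F(M)=\int_{\{|F|>M\}}|F|^q,\qquad g=f-H(\cdot,Du).
\]
Thus $g=\partial_tu-\Delta_pu$ for \eqref{par} and $g=-\Delta_pu$ for \eqref{ell}. A set $\mathcal F\subset L^q$ is \emph{admissible} if it is bounded and, when $q$ equals the critical exponent of the problem, also equi-integrable, that is $\sup_{f\in\mathcal F}\Phi_f(M)\to0$ as $M\to\infty$.

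For \eqref{par} we assume that $H$ is continuous, locally Lipschitz in $(x,\xi)$, and that a.e.
\begin{equation}\label{HP}\tag{HP}
|D_xH|+(1+|\xi|)|D_\xi H|\leq C_H'(1+|\xi|)^\gamma,\qquad D_\xi H\cdot\xi-H\geq \frac{|\xi|^\gamma}{C_H'}-C_H' .
\end{equation}

\begin{thm}\label{main}
Assume \eqref{H} and \eqref{HP}. Let $q>1$, $q\geq\qp$, let $u_0\in W^{1,\infty}(\T)$ and let $\mathcal F\subset L^q(Q)$ be admissible. There is $M_1$, depending only on $d,p,\gamma,q,C_H,C_H',\|Du_0\|_\infty$ and $\mathcal F$, such that every strong solution of \eqref{par} with $f\in\mathcal F$ satisfies
\begin{equation}\label{tail}
\int_{\{|g|>M\}}|g|^q\leq 2^{q+1}\int_{\{|f|>M/4\}}|f|^q\qquad\text{for all }M\geq M_1 .
\end{equation}
In particular, for some $M_2$ depending on the same quantities and on $T$,
\[
\|\partial_tu-\Delta_pu\|_{L^q(Q)}+\||Du|^\gamma\|_{L^q(Q)}\leq M_2 .
\]
If $q>\qp$ one can take $M_2=C(1+\|f\|_{L^q(Q)})^{q/(q-\qp)}$ with $C$ independent of $f$.
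\end{thm}

\begin{cor}\label{exist}
Under the same assumptions, for every $f\in L^q(Q)$ problem \eqref{par} has a distributional solution with $|Du|^\gamma\in L^q(Q)$.
\end{cor}

For \eqref{ell} with $\gamma\leq p$ we need only \eqref{H}. If $\gamma>p$ we also assume that $H$ is locally Lipschitz in $\xi$ and that, for a modulus of continuity $\omega_H$,
\begin{equation}\label{HE}\tag{HE}
|D_\xi H|\leq C_H'(1+|\xi|)^{\gamma-1},\qquad |H(x,\xi)-H(y,\xi)|\leq\omega_H(|x-y|)(1+|\xi|)^\gamma .
\end{equation}
Set $k=\frac{\nu C_H}{p-1}$, $\alpha=1-\frac1\nu$ and, when $\gamma>p$, $c_*=\alpha^{-1}k^{-1/\nu}$. For $K>1$ consider the one-sided condition
\begin{equation}\label{B}\tag{B}
\begin{cases}
\int_\Omega (u^-)^{d\nu/(p-\gamma)}\,dx\leq K&\text{if }\gamma<p,\\[2pt]
\int_\Omega e^{pku^-}\,dx\leq K&\text{if }\gamma=p,\\[2pt]
u\geq-\big(1-\frac1K\big)c_*\dist(\cdot,\partial\Omega)^\alpha\ \text{ where }\dist(\cdot,\partial\Omega)\leq\frac1K&\text{if }\gamma>p.
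\end{cases}
\end{equation}

\begin{thm}\label{main2}
Assume \eqref{H}, and \eqref{HE} if $\gamma>p$. Let $q>1$, $q\geq\qe$, and let $\mathcal U$ be a family of strong solutions of \eqref{ell} with data in an admissible set $\mathcal F$. If $\Omega$ is a bounded $C^2$ domain, the following are equivalent:
\begin{itemize}
\item[(i)] the set $\{|Du|^\gamma:u\in\mathcal U\}\subset L^q(\Omega)$ is admissible;
\item[(ii)] \eqref{tail} holds with the same $M_1$ for all $u\in\mathcal U$;
\item[(iii)] \eqref{B} holds with the same $K$ for all $u\in\mathcal U$.
\end{itemize}
If $\Omega=\T$, then (i) and (ii) always hold. The constant $M_1$ depends only on $d,p,\gamma,q,\Omega,\mathcal F,K$ and the quantities in \eqref{H}, \eqref{HE}.
\end{thm}

For natural growth, a zero-th order term makes \eqref{B} automatic.

\begin{cor}\label{nat}
Assume \eqref{H} with $\gamma=p$. Let $\Omega$ be a bounded $C^2$ domain, $\lambda>0$, $q>1$ and $q\geq d/p$. As $f$ varies in an admissible set, the strong solutions of
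\[
-\Delta_pu+\lambda|u|^{p-2}u+H(x,Du)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
have $\Delta_pu$ and $|Du|^p$ bounded in $L^q(\Omega)$. In particular, for $p=2$, $d\geq3$ and $q=d/2$, they are bounded in $W^{2,d/2}(\Omega)$.
\end{cor}

\begin{rem}
If $H$ is convex in $\xi$, the conditions on $D_\xi H$ in \eqref{HP} and \eqref{HE} follow from \eqref{H}; recall that $D_\xi H\cdot\xi-H$ is the Lagrangian evaluated at $D_\xi H$. They also hold for every $H(\xi)$ that is $\gamma$-homogeneous, locally Lipschitz and positive away from the origin.
\end{rem}

\begin{rem}
Once $g$ is bounded in $L^q$, any estimate for the equation without first-order term applies to $u$. For $p=2$ one gets bounds in $W^{2,q}(\Omega)$, and in $W^{2,1}_q(Q)$ if also $u_0\in W^{2-2/q,q}(\T)$. For $\gamma<p$, integral bounds of the type \eqref{B} are the subject of \cite{GMP}. For $\gamma>p$, \eqref{B} holds as soon as the solutions lie above a fixed Lipschitz function vanishing on $\partial\Omega$.
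\end{rem}

\section{Remarks on the sharpness of the assumptions}\label{sec:sharp}
In this section $H=|\xi|^\gamma$, so that $k=\nu/(p-1)$. Here and later we use the $C^2$ function $\phi(x)=(1+|x|^m)^{1/m}$ with $m=\max\{2,p'\}$. For $x\neq0$ it satisfies
\begin{equation}\label{phi}
\phi\geq\max\{1,|x|\},\qquad 0\leq1-|D\phi|\leq C/\phi,\qquad (1+|D\phi|^{p-2})|D^2\phi|\leq C/\phi .
\end{equation}

\begin{prop}\label{counter}
If $1\leq q<\qp$, there are Lipschitz solutions $u_n$ of \eqref{par} with $u_0=0$ such that $\|f_n\|_{L^q(Q)}\to0$ and $\||Du_n|^\gamma\|_{L^q(Q)}\to\infty$.
\end{prop}
\begin{proof}
Take a smooth $\chi$ with $\chi=0$ on $(-\infty,0]$, $0\leq\chi'\leq1$, $\chi'=1$ on $[1,\infty)$ and $(\chi')^{p-1}$ Lipschitz. Let $U(x,t)=-\chi(t-\phi(x))$ and $F=\partial_tU-\Delta_pU+|DU|^\gamma$. By \eqref{phi}, $F$ is bounded, it vanishes where $t<\phi$, and $|F|\leq C/\phi$ where $t>\phi+1$. Hence for large $R$
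\[
\iint_{\{t<R\}}|F|^q\leq CR^{d+1/2},\qquad \iint_{\{t<R\}}|DU|^{\gamma q}\geq cR^{d+1}.
\]
Set $u(x,t)=\ell^{p-\gamma}U(\ell^\nu x,R+\ell^{2\gamma-p}(t-T))$. If $\ell^\nu\geq4R$ and $R$ is large, then $u$ is supported in $\{|x|\leq1/4\}$ for $t\leq T$, and it vanishes at $t=0$ because $2\gamma-p>\nu$. It thus defines a solution of \eqref{par}. The scaling multiplies both integrals by $\ell^{\gamma(q-\qp)}$.

Choose $\ell^{\gamma(\qp-q)}=R^{d+1-\vartheta}$ with $0<\vartheta<\min\{1/2,1/\nu\}$. Since $\gamma(\qp-q)\leq(d+1)\nu-1<(d+1-\vartheta)\nu$, we have $\ell^\nu/R\to\infty$. Then $\|f\|_q^q\leq CR^{\vartheta-1/2}$ and $\||Du|^\gamma\|_q^q\geq cR^\vartheta$.
\end{proof}

For a radial nondecreasing $u$ with flux $w=(u')^{p-1}$ one has
\[
-\Delta_pu+|Du|^\gamma=-w'-\frac{d-1}{r}w+w^{1+k}.
\]

\begin{rem}
We adapt an example from \cite{CGell}. If $\qe>1$, the expression above vanishes for $w=cr^{-1/k}$ with $c^k=d-\gamma/\nu$. Cutting off $w$ near $r=\eps$ and near $r=1/4$ gives periodic solutions with $|f_\eps|\leq C+C\eps^{-d/\qe}\mathbf 1_{B_{2\eps}}$ and $|Du_\eps|^\gamma=c'r^{-d/\qe}$ for $2\eps<r<1/8$. Hence boundedness of the data is not enough in Theorem \ref{main2} when $q=\qe$, and \eqref{tail} fails for $q<\qe$ even for equi-integrable data.
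\end{rem}

\begin{rem}\label{layer}
The boundary layers of \cite{LL} show that \eqref{B} cannot be dropped. Let $\Omega=B_1$ and $R\in(1,2)$. The expression above vanishes for
\[
w_R(r)=r^{1-d}\Big(k\int_r^Rs^{-(d-1)k}\,ds\Big)^{-1/k}.
\]
Cutting off $w_R$ inside $B_{1/2}$ gives solutions $u_R$ of \eqref{ell} with uniformly bounded data and $u_R'\sim(k(R-r))^{-1/\nu}$ for $r$ close to $R$. Since $\gamma>\nu$, we have $\int_\Omega|Du_R|^\gamma\to\infty$ as $R\downarrow1$.

If $\gamma>p$, the $u_R$ are uniformly bounded. Hence the unconditional global estimate is false for every $q$, even with a zero-th order term. Moreover $u_R\geq-(c_*+o(1))(1-r)^\alpha$ as $r\to1$, uniformly in $R$, so $c_*$ cannot be replaced by a larger constant in \eqref{B}.
\end{rem}

\section{The parabolic problem}\label{sec:par}
Unless otherwise stated, $c$ and $C$ depend only on $d,p,\gamma,q,C_H,C_H'$. We write $\Tr_M(s)=\max\{-M,\min\{s,M\}\}$, $\T_\Lambda=\R^d/(\Lambda\mathbb Z)^d$, $A_\mu(\xi)=(\mu^2+|\xi|^2)^{\frac{p-2}2}\xi$ and $A=A_0$. Recall that
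\begin{equation}\label{mono}
(A(\xi)-A(\xi'))\cdot(\xi-\xi')\geq c(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2 .
\end{equation}
We call a function of $(x,t)$ \emph{regular} if it is continuous and has bounded spatial gradient. We extend $H$ constantly in time outside $[0,T]$.

\subsection{Preliminary results and a decomposition of the solution}
The first lemma is an application of the method of Ishii and Lions \cite{IL}.

\begin{lem}\label{lip}
Let $F$ be bounded on $\T_\Lambda\times(0,S)$ and let $v_0$ be Lipschitz. The problem $\partial_tv-\Delta_pv=F$, $v(0)=v_0$, has a unique regular solution. There is $B=B(p)\geq4$ with the following property. Let $L,\rho>0$ satisfy $\|Dv_0\|_\infty\leq L$ and $\rho\|F\|_\infty\leq2L^{p-1}$, and assume that either
\begin{itemize}
\item[(a)] $\rho=\sqrt d\,\Lambda$, or
\item[(b)] $|v(x,t)-v(y,t)|\leq L\rho$ for $|x-y|\leq\rho$ and $t\leq S$.
\end{itemize}
Then $|Dv|\leq BL$.
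\end{lem}
\begin{proof}
Mollify $F$ and $v_0$, and consider first the smooth solution $v$ of $\partial_tv-\dv A_\mu(Dv)=F$ with $0<\mu\leq L$. In (b) we allow $2L\rho$ in place of $L\rho$. Let $\varphi(s)=BL(s-\frac{s^2}{4\rho})$, so that $\varphi(s)\geq3Ls$ and $BL/2\leq\varphi'\leq BL$ on $[0,\rho]$.

Suppose that $v(x,t)-v(y,t)-\varphi(|x-y|)$ has a positive maximum over $|x-y|\leq\rho$ and $t$ in a compact interval of existence $[0,S']$. At the maximum point $t>0$ and $x\neq y$. Also $|x-y|<\rho$. This is clear in case (b); in case (a) we could otherwise replace $y$ by a closer periodic copy. With $e=\frac{x-y}{|x-y|}$ and $X=D^2v(x,t)-D^2v(y,t)$ we then have
\[
Dv(x,t)=Dv(y,t)=\varphi'e,\qquad X\leq0,\qquad Xe\cdot e\leq4\varphi''=-2BL/\rho .
\]
Since $A_\mu'(\varphi'e)\geq c(p)(BL)^{p-2}I$,
\[
0\leq\partial_tv(x,t)-\partial_tv(y,t)\leq\big(-2c(p)B^{p-1}+4\big)L^{p-1}/\rho ,
\]
which is impossible for $B$ large. Hence $|Dv|\leq BL$.

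By case (a) and (A1), the smooth solutions are global and have uniformly bounded gradients. By (A2) they converge uniformly to a regular solution of the original problem, which is unique by \eqref{mono}. The bounds in both cases pass to the limit.
\end{proof}

\begin{lem}\label{dec}
Let $u$ be a strong solution of \eqref{par}, with $u_0$ Lipschitz, and let $M>0$. There are a regular function $v$ with $v(0)=u_0$ and a function $\zeta$ with $|\zeta|\leq M$ such that
\[
\partial_tv-\Delta_pv=\Tr_M(g)+\zeta
\]
and, setting $E=\{u\neq v\}$,
\begin{equation}\label{decest}
M|E|\leq\int|\zeta|\leq\int(|g|-M)^+\leq M^{1-q}\Phi_g(M).
\end{equation}
Moreover $Du=Dv$ a.e. outside $E$.
\end{lem}
\begin{proof}
By Lemma \ref{lip}(a), (A2) and Schauder's theorem in $C(\overline Q)$, for each $n$ there is a regular solution of
\[
\partial_tv_n-\Delta_pv_n=\Tr_M(g)+\zeta_n,\qquad \zeta_n=M\,\Tr_1(n(u-v_n)),\qquad v_n(0)=u_0 .
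\]
The function $w=u-v_n$ vanishes at $t=0$ and satisfies
\[
\partial_tw-\dv(A(Du)-A(Dv_n))+\zeta_n=g-\Tr_M(g).
\]
Test this equation with $\Tr_1(jw)$, which is justified by mollifying in $x$. The first two terms give nonnegative contributions. Since $\zeta_n$ has the sign of $w$, letting $j\to\infty$ gives $\int|\zeta_n|\leq\int(|g|-M)^+$.

Along a subsequence $v_n\to v$ as in (A2), and $\zeta_n\to\zeta$ weakly-$*$. On $E$ we have $\zeta_n\to M\operatorname{sign}(u-v)$ pointwise, so $|\zeta|=M$ there. This proves \eqref{decest}. Finally, the gradient of a Sobolev function vanishes a.e. on its zero set.
\end{proof}

If $|Dv|^\gamma$ is a small fraction of $M$, then $|H(\cdot,Du)|$ can exceed a small fraction of $M$ only on $E$. The next lemma turns this information into \eqref{tail}. Fix $\eps_0\in(0,1/4]$ with $2^qq'\eps_0^q\leq1/2$.

\begin{lem}\label{iter}
Let $f,G\in L^q$, $g=f-G$, and let $D_0,M_1>0$ satisfy $\Phi_f(M_1/4)\leq2^{-q-1}D_0$. Assume that
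\begin{equation}\label{level}
|\{|G|>\eps_0M\}|\leq\frac1M\int(|g|-M)^+
\end{equation}
for every $M\geq M_1$ such that $\Phi_g(M)\leq D_0$. Then \eqref{tail} holds.
\end{lem}
\begin{proof}
Let $M\geq M_1$ and $\Phi_g(M)\leq D_0$. Then \eqref{level} holds at all levels $s\geq M$, and the layer cake formula gives
\[
\Phi_G(\eps_0M)\leq\eps_0^q\Big(M^{q-1}\int(|g|-M)^++q\int_M^\infty s^{q-2}\int(|g|-s)^+\,ds\Big)\leq q'\eps_0^q\,\Phi_g(M).
\]
Since $|g|\leq2\max\{|f|,|G|\}$,
\begin{equation}\label{half}
\Phi_g(M/2)\leq2^q\Phi_f(M/4)+2^q\Phi_G(M/4)\leq2^q\Phi_f(M/4)+\tfrac12\Phi_g(M)\leq D_0 .
\end{equation}
As $g\in L^q$, we have $\Phi_g(M)\leq D_0$ for all large $M$. By \eqref{half} and downward induction, this holds for all $M\geq M_1$. Now \eqref{tail} follows from \eqref{half} and $\Phi_g(M)\leq\Phi_g(M/2)$.
\end{proof}

\subsection{Large-scale estimates for the rescaled equation}
Let $\ell\geq1$, $\sigma=1/\ell$ and $\Lambda=\ell^\nu$. The scaling \eqref{scal} leads to the operator
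\[
\PP v=\partial_tv-\Delta_pv+\hat H(x,t,Dv),\qquad \hat H(x,t,\xi)=\ell^{-\gamma}H(\ell^{-\nu}x,\ell^{p-2\gamma}t,\ell\xi),
\]
on $\T_\Lambda$. By \eqref{H} and \eqref{HP},
\begin{equation}\label{Hhat}
\begin{gathered}
|\hat H|+\Lambda|D_x\hat H|+(\sigma+|\xi|)|D_\xi\hat H|\leq C(\sigma+|\xi|)^\gamma,\\
\min\{\hat H,\ D_\xi\hat H\cdot\xi-\hat H\}\geq c|\xi|^\gamma-C\sigma^\gamma .
\end{gathered}
\end{equation}
Set $\bar q=\max\{q,2\}$ and $\kappa=1/(\bar q+d)$. We first show that a perturbation in $L^{\bar q}$ has a sublinear effect in time.

\begin{lem}\label{stab}
Let $v_1,v_2$ be regular on $\T_\Lambda\times[t_0,t_1]$, with $|Dv_i|\leq B'$ and $\PP v_i\in L^\infty$. Assume that $\PP v_1-\PP v_2\leq B'\sigma^{\gamma/2}+h$, where $h\geq0$ and $\|h\|_{L^{\bar q}}\leq\delta\leq1$. If $\tau\geq\max\{1,t_1-t_0\}$, then
\[
\max(v_1-v_2)(t_1)\leq\max(v_1-v_2)(t_0)+C(B')\,\mathcal E(\tau),\qquad \mathcal E(\tau):=\sigma^{\gamma/2}\tau+\delta^{\bar q\kappa}\tau^{1-\kappa}.
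\]
\end{lem}
\begin{proof}
Here constants may depend on $B'$. Assume first $t_1-t_0\leq1$, and let $a=|Dv_1|+|Dv_2|$. Distinguishing $a\leq\sigma$ from $a>\sigma$ in \eqref{Hhat}, we find
\[
|\hat H(\cdot,Dv_1)-\hat H(\cdot,Dv_2)|\leq Ca^{\gamma-1}|Dv_1-Dv_2|+C\sigma^\gamma .
\]
Let $w=\big(v_1-v_2-\max(v_1-v_2)(t_0)-(B'+C)\sigma^{\gamma/2}(t-t_0)\big)^+$. Testing with $w^{\bar q-1}$ and using \eqref{mono},
\[
\frac1{\bar q}\frac{d}{dt}\int w^{\bar q}+c\int w^{\bar q-2}a^{p-2}|Dw|^2\leq C\int w^{\bar q-1}a^{\gamma-1}|Dw|+\int hw^{\bar q-1}.
\]
By Young's inequality, the first term on the right is absorbed up to $C\int a^{2\gamma-p}w^{\bar q}$, and $a^{2\gamma-p}\leq C$ since $2\gamma>p$. Gronwall's lemma gives $\int w(t_1)^{\bar q}\leq C\delta^{\bar q}$. The function $w(t_1)$ is $2B'$-Lipschitz and $\Lambda\geq1$, so its maximum $m$ satisfies $m^{\bar q}\min\{m,1\}^d\leq C\delta^{\bar q}$. Hence $m\leq C\delta^{\bar q\kappa}$.

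In general, split $[t_0,t_1]$ into $n\leq2\tau$ intervals of length at most one, and let $\delta_j$ be the norm of $h$ on the $j$-th one. By H\"older's inequality $\sum_j\delta_j^{\bar q\kappa}\leq n^{1-\kappa}\delta^{\bar q\kappa}$, and the result follows by summing.
\end{proof}

Next we show that the homogeneous equation turns a slope measured at a large scale into a pointwise gradient bound.

\begin{lem}\label{bern}
There is $C_1\geq1$ with the following property. Let $\sigma\leq L\leq1$, $r\leq\Lambda$, $r\min\{L,L^\nu\}\geq C_1$ and $\tau=rL^{1-\gamma}$. Let $z_0$ be a function on $\T_\Lambda$ with
\[
|Dz_0|\leq B,\qquad |z_0(x)-z_0(y)|\leq Lr\quad\text{for }|x-y|\leq r .
\]
Then for every $t_0$ there is a regular solution of $\PP z=0$ on $[t_0,t_0+\tau]$ with $z(t_0)=z_0$ such that
\[
|Dz|\leq C_1\max\{L,\|Dz_0\|_\infty\},\qquad \|Dz(t_0+\tau)\|_\infty\leq C_1L .
\]
\end{lem}
\begin{proof}
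Take $t_0=0$. Replace $A$ by $A_\mu$, and mollify $z_0$ and $\hat H$ at scale $\mu\leq\sigma$. This preserves the assumptions on $z_0$ and, up to the constants, \eqref{Hhat}. By (A1) and (A2), it suffices to prove the bounds for the smooth solution of
\[
\partial_tz-a_{ij}(Dz)z_{ij}+\hat H(x,t,Dz)=0,\qquad (a_{ij})=A_\mu',
\]
as long as it exists in $[0,\tau]$. Put $N=Lr$.

\emph{Step 1: a barrier.} For each $x_0$, the function $b(x)=2N\phi((x-x_0)/r)$ satisfies $|z_0-z_0(x_0)|\leq b$ and $|Db|\leq2L$. By \eqref{phi} and $rL^\nu\geq1$,
\[
|a_{ij}(\pm Db)b_{ij}|+|\hat H(\cdot,\pm Db)|\leq CL^{p-1}/r+CL^\gamma\leq CL^\gamma .
\]
The maximum principle gives $|z(x,t)-z_0(x_0)|\leq b(x)+CL^\gamma t$. Since $L^\gamma\tau=N$, taking $x=x_0$ yields $|z-z_0|\leq CN$. If $\psi$ is the mollification of $z_0$ at scale $r$, then
\begin{equation}\label{psi}
|z-\psi|\leq CN,\qquad |D\psi|\leq CL,\qquad |D^2\psi|\leq CL^2/N .
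\end{equation}

\emph{Step 2: a Bernstein estimate.} Let $\rho=|Dz|$, $W=\rho^2$, $G=\log W-(z-\psi)/N$ and
\[
\LL\varphi=\partial_t\varphi-a_{ij}\varphi_{ij}+\big(\hat H_{\xi_l}-\partial_{\xi_l}a_{ij}\,z_{ij}\big)\varphi_l .
\]
The equation and its derivatives give
\[
\LL W=-2a_{ij}z_{li}z_{lj}-2z_l\hat H_{x_l},\qquad \LL z=D_\xi\hat H\cdot Dz-\hat H-\partial_{\xi_l}a_{ij}\,z_{ij}z_l .
\]
Consider a maximum point of $G(\cdot,t)$ at which $\rho\geq L$. There $(a_{ij})$ is comparable to $\rho^{p-2}I$, $|D_\xi a_{ij}|\leq C\rho^{p-3}$, and $|DW|/W=|D(z-\psi)|/N\leq C\rho/N$. By \eqref{Hhat} and \eqref{psi},
\begin{align*}
\LL\log W&=\frac{\LL W}{W}+\frac{a_{ij}W_iW_j}{W^2}\leq-c\rho^{p-4}|D^2z|^2+C\frac{\rho^{\gamma-1}}{\Lambda}+C\frac{\rho^p}{N^2},\\
\LL(z-\psi)&\geq c\rho^\gamma-CL\rho^{\gamma-1}-C\rho^{p-2}|D^2z|-C\frac{\rho^p}{N}.
\end{align*}
Using $1/\Lambda\leq L/N$ and Young's inequality, we obtain at that point
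\begin{equation}\label{Gt}
\partial_tG\leq\LL G\leq-\frac{\rho^\gamma}{N}\Big(c-C\frac L\rho-C\frac{\rho^{p-\gamma}}{N}\Big).
\end{equation}

\emph{Step 3: conclusion.} Let $Y(t)=\max_x\rho\,e^{-(z-\psi)/(2N)}$. By \eqref{psi}, $Y(t)$ is comparable both to $\|Dz(t)\|_\infty$ and to the value of $\rho$ at any maximum point. Choose $C_2$ so that $Y\geq C_2L$ implies $\rho\geq L$ and $CL/\rho\leq c/4$ in \eqref{Gt}. Then choose $C_3$, depending only on the structural constants, with $C_3>\max\{Y(0),C_2\}$.

Suppose $C_2L\leq Y\leq C_3$. Then $\rho^{p-\gamma}/N\leq1/(rL^\nu)$ if $\gamma\geq p$, and $\rho^{p-\gamma}/N\leq C/(rL)$ if $\gamma<p$. In both cases this is at most $C/C_1$. So for $C_1$ large, \eqref{Gt} gives
\[
Y'\leq-cY^{1+\gamma}/N\qquad\text{for a.e. $t$ such that } C_2L\leq Y(t)\leq C_3 .
\]
It follows that $Y\leq\max\{Y(0),C_2L\}$, so the solution exists on $[0,\tau]$. If $Y(\tau)>C_2L$, the differential inequality holds a.e. on $[0,\tau]$, and then $Y(\tau)^{-\gamma}\geq c\tau/N=cL^{-\gamma}$. Both bounds follow after enlarging $C_1$.
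\end{proof}

We now iterate the two lemmas from the scale $\Lambda$ down to the unit scale.

\begin{prop}\label{flat}
For every $\eta>0$ there are $\delta\in(0,1)$ and $\ell_0$ with the following property. Let $\ell\geq\ell_0$, and let $v$ be regular on $\T_\Lambda\times[0,S]$ with $\PP v\in L^\infty$ and
\[
|Dv|\leq B,\qquad |Dv(0)|\leq\sigma^{1/2},\qquad \|(|\PP v|-\sigma^{\gamma/2})^+\|_{L^{\bar q}}\leq\delta .
\]
Then $|v(x,t)-v(y,t)|\leq\eta$ for $|x-y|\leq1$ and $t\leq S$.
\end{prop}
\begin{proof}
Set $a=\min\{\frac\kappa2,\frac1{4\nu}\}$ and $\beta=\frac{a}{2(d+\gamma)}$. Then $\beta\gamma\leq\kappa$, $\max\{\beta,\beta\nu\}\leq1/4$ and $\sigma^{1/2}\leq\Lambda^{-2a}$. Let
\[
\omega(r)=\sup\{|v(x,t)-v(y,t)|:\ |x-y|\leq r,\ t\leq S\}.
\]

\emph{Step 1: the largest scale.} Let $\tau=\Lambda^{1+a}$, so that $\mathcal E(\tau)\leq2\Lambda^{1-a}$. Apply Lemma \ref{stab} to the pairs $(v,0)$ and $(0,v)$. Over any time interval of length at most $\tau$, $\max v$ increases and $\min v$ decreases by at most $C\Lambda^{1-a}$. Hence $\osc v(t)\leq C\Lambda^{1-a}$ for $t\leq\tau$.

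Let $t>\tau$. Since $\osc v\leq C\Lambda$ at each time, the mean of $v$ changes by at most $C\Lambda$ between $t-\tau$ and $t$. Averaging the equation and using the coercivity of $\hat H$,
\[
\fint_{t-\tau}^t\fint_{\T_\Lambda}|Dv|^\gamma\leq C\big(\Lambda/\tau+\sigma^{\gamma/2}+\tau^{-1/\bar q}\big)\leq C\Lambda^{-a}.
\]
So at some $t'\in(t-\tau,t)$ we have $\fint|Dv(t')|^{d+\gamma}\leq C\Lambda^{-a}$, and Morrey's inequality gives $\osc v(t')\leq C\Lambda^{1-2\beta}$. The same bound follows at time $t$. Thus $\omega(\Lambda)\leq\Lambda^{1-\beta}$ if $\ell_0$ is large.

\emph{Step 2: from one scale to the smaller ones.} Fix $r_*\geq C_1^{4/3}$ with $C_1r_*^{-\beta}\leq\eta/2$, and take $\ell_0^\nu\geq r_*$. We claim that if $r_*\leq r\leq\Lambda$ and $\omega(r)\leq r^{1-\beta}$, then for all $s>0$
\begin{equation}\label{onestep}
\omega(s)\leq C_1r^{-\beta}s+2\eps_1r^{1-\beta},\qquad \eps_1:=C(\sigma^{1/4}+\delta^{\bar q\kappa}).
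\end{equation}
Indeed, $L=r^{-\beta}$ satisfies $\sigma^{1/4}\leq L\leq1$ and $r\min\{L,L^\nu\}\geq r^{3/4}\geq C_1$. Let now $\tau=rL^{1-\gamma}$ and fix $t\leq S$. Let $z$ be the solution given by Lemma \ref{bern} with $t_0=(t-\tau)^+$ and $z_0=v(t_0)$. Then $|Dz|\leq C_1B$ and $|Dz(t)|\leq C_1L$; when $t<\tau$ the latter bound holds because $|Dv(0)|\leq L$. Lemma \ref{stab} gives $|v(t)-z(t)|\leq C\mathcal E(\tau)$. Finally,
\[
\sigma^{\gamma/2}\tau=(\sigma^{1/2}/L)^\gamma r^{1-\beta}\leq\sigma^{1/4}r^{1-\beta},\qquad \tau^{1-\kappa}\leq r^{1+\beta(\gamma-1)-\kappa}\leq r^{1-\beta},
\]
and \eqref{onestep} follows.

\emph{Step 3: iteration.} Define $\theta\in(0,1)$ by $C_1\theta^\beta=1/2$. Choose $\delta$ and $\ell_0$ so that $4\eps_1\leq\theta\min\{1,\eta/r_*\}$. Then \eqref{onestep} gives $\omega(\theta r)\leq(\theta r)^{1-\beta}$. Starting from $r=\Lambda$, we reach $r\in[r_*,r_*/\theta)$ with $\omega(r)\leq r^{1-\beta}$. One more application of \eqref{onestep}, with $s=1$, gives $\omega(1)\leq\eta$.
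\end{proof}

\subsection{Maximal $L^q$-regularity}

\begin{prop}\label{good}
For every $\eps\in(0,1)$ there is $\delta_0>0$, and for every $K\geq\max\{1,\|Du_0\|_\infty\}$ there is $M_0\geq1/\eps$, with the following property. If $M\geq M_0$ and
\[
M^{\qp-q}\big(\Phi_f(K)+\Phi_g(M)\big)\leq\delta_0,
\]
then the function $v$ of Lemma \ref{dec} satisfies $|Dv|\leq B(\eps M)^{1/\gamma}$.
\end{prop}
\begin{proof}
Let $\delta,\ell_0$ be given by Proposition \ref{flat} with $\eta=\eps/2$. Set $\ell=(\eps M)^{1/\gamma}$ and choose $M_0$ so that $\ell\geq\max\{\ell_0,4K^2\}$. The rescaled function $\hat v$ satisfies $|\partial_t\hat v-\Delta_p\hat v|\leq2/\eps$ and $|D\hat v(0)|\leq\sigma^{1/2}\leq1/2$. Let $S\leq\ell^{2\gamma-p}T$ be the largest time such that
\[
|\hat v(x,t)-\hat v(y,t)|\leq\eps\qquad\text{for }|x-y|\leq\eps,\ t\leq S .
\]
By continuity $S>0$. Lemma \ref{lip}(b), with $L=1$ and $\rho=\eps$, gives $|D\hat v|\leq B$ up to time $S$.

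On the corresponding interval in the original variables, let
\[
h=\partial_tv-\Delta_pv+H(\cdot,Dv)=\Tr_M(g)+\zeta+H(\cdot,Dv).
\]
Then $|h|\leq CM$, and $h=f+\zeta$ a.e. outside $E'=E\cup\{|g|>M\}$. By \eqref{decest}, $M^q|E'|\leq2\Phi_g(M)$ and $\int|\zeta|^q\leq\Phi_g(M)$. Therefore
\[
\iint\big((|h|-K)^+\big)^q\leq C\big(\Phi_f(K)+\Phi_g(M)\big).
\]
The scaling multiplies the left-hand side by $(\eps M)^{\qp-q}$ and replaces $K$ by $K\sigma^\gamma\leq\sigma^{\gamma/2}$. Since $|\PP\hat v|\leq C/\eps$, we get
\[
\int_0^S\int_{\T_\Lambda}\big((|\PP\hat v|-\sigma^{\gamma/2})^+\big)^{\bar q}\leq C(\eps)\delta_0\leq\delta^{\bar q}
\]
for $\delta_0$ small. By Proposition \ref{flat}, the inequality defining $S$ holds with $\eps/2$ on the right. Hence $S=\ell^{2\gamma-p}T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\eps\in(0,1)$ with $C_H(B^\gamma+1)\eps\leq\eps_0$, and let $G=H(\cdot,Du)$. Whenever Proposition \ref{good} applies, $|G|\leq\eps_0M$ a.e. outside $E$. Then \eqref{level} follows from \eqref{decest}.

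If $q=\qp$, set $D_0=\delta_0/2$. Choose $K\geq\max\{1,\|Du_0\|_\infty\}$ with $\Phi_f(K)\leq2^{-q-1}D_0$ for all $f\in\mathcal F$, and let $M_1=\max\{M_0,4K\}$. If $q>\qp$, set
\[
K=1+\|Du_0\|_\infty,\qquad D_0=2^{q+1}(1+\|f\|_q^q),\qquad M_1=\max\big\{M_0,(2D_0/\delta_0)^{1/(q-\qp)}\big\}.
\]
In both cases Lemma \ref{iter} applies and gives \eqref{tail}. The other assertions follow from $\|g\|_q\leq M_1T^{1/q}+4\|f\|_q$ and $|Du|^\gamma\leq C(1+|f|+|g|)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exist}]
Let first $f$ be bounded. Set $L=1+2\|Du_0\|_\infty$ and $N=\|f\|_\infty+C_H((BL)^\gamma+1)$. For $|F|\leq N$, let $v_F$ be the solution in Lemma \ref{lip} with $v_0=u_0$. By (A2), the map $F\mapsto\Tr_N(f-H(\cdot,Dv_F))$ is continuous and compact in $L^1(Q)$, so it has a fixed point. By the time modulus in (A2), the corresponding $v_F$ satisfies condition (b) of Lemma \ref{lip}, with $\rho=2L^{p-1}/N$, for a time depending only on $L$ and $N$. During this time $|Dv_F|\leq BL$, so the truncation is inactive.

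We have thus a local regular solution of \eqref{par}. By \eqref{tail} with $M\geq4\|f\|_\infty$, its gradient is bounded independently of the interval of existence. Hence it extends to $[0,T]$.

For general $f$, let $u_n$ be such a solution with datum $\Tr_n(f)$. By Theorem \ref{main}, $|Du_n|^\gamma$ and $\partial_tu_n-\Delta_pu_n$ are bounded in $L^q$. By the Aubin-Lions-Simon lemma, a subsequence converges in $L^1(Q)$. Testing the difference of two equations with $\Tr_\eta(u_n-u_j)$ gives
\[
\iint_{\{|u_n-u_j|<\eta\}}(A(Du_n)-A(Du_j))\cdot D(u_n-u_j)\leq C\eta\qquad\text{for all }\eta>0 .
\]
Hence $Du_n$ converges in measure, and Vitali's theorem allows us to pass to the limit.
\end{proof}

\section{The stationary problem}\label{sec:ell}
Constants may now depend also on $\Omega$, $\mathcal F$, $K$ and $\omega_H$.

\subsection{Preliminary results}
\begin{lem}\label{dece}
Let $u$ be a strong solution of \eqref{ell} and let $M>0$. There are $v\in C^1(\overline\Omega)$, vanishing on $\partial\Omega$, and $\zeta$ with $|\zeta|\leq M$, such that $-\Delta_pv=\Tr_M(g)+\zeta$ and \eqref{decest} holds with $E=\{u\neq v\}$.
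\end{lem}
\begin{proof}
Let $J_n(s)=\int_0^s\Tr_1(nt)\,dt$, and let $v_n$ minimize
\[
\int_\Omega\tfrac1p|Dv|^p-v\,\Tr_M(g)+MJ_n(u-v)
\]
in $W^{1,p}_0(\Omega)$. These functionals are coercive uniformly in $n$. On the torus this uses $|\int\Tr_M(g)|<M$, which holds because $\int g=0$. We have $-\Delta_pv_n=\Tr_M(g)+M\,\Tr_1(n(u-v_n))$, and we conclude as in Lemma \ref{dec}, with compactness given by (A3).
\end{proof}

For natural growth we need a scale-invariant form of \eqref{B}.

\begin{lem}\label{expo}
Let $\gamma=p$, let $\Omega$ be a bounded $C^2$ domain, and let $u$ be a strong solution with $f\in\mathcal F$ satisfying \eqref{B}. Then $w=e^{ku^-}-1$, extended by zero, satisfies $\fint_{B_r(x)}w^p\leq C$ for all $x\in\partial\Omega$ and $r>0$.
\end{lem}
\begin{proof}
Since $Du\in L^{pq}$ and $pq\geq d$, the function $W=e^{-ku}$ belongs to every $L^s$ with $s<\infty$, by Trudinger's inequality. As $q>1$, we may test the equation with $W^{p-1}\varphi$ for any $\varphi\in W_0^{1,p}(\Omega)$ with $0\leq\varphi\leq w$. Using \eqref{H} and $k(p-1)=C_H$, we get
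\begin{equation}\label{W}
\int A(Dw)\cdot D\varphi\leq\int V(1+w)^{p-1}\varphi,\qquad V=k^{p-1}(|f|+C_H).
\end{equation}

Rescale $B_r(x)$ to $B_1$. Since $\mathcal F$ is admissible, the rescaled potential has $L^q(B_1)$ norm at most $\eta$ when $r\leq r_0(\eta)$. Let $N=1+(\fint_{B_1}w^p)^{1/p}$ and recall that $W^{1,p}\subset L^{pq'}$. Testing \eqref{W} with $w\chi^p$, where $\chi$ is a cut-off function, gives $\|w\|_{W^{1,p}(B_{1/2})}\leq CN$ for small $\eta$.

Let $\bar w$ be the $p$-harmonic function in $\Omega\cap B_{1/2}$ with the boundary values of $w$. Testing \eqref{W} with $(w-\bar w)^+$ and using \eqref{mono}, we find $\|(w-\bar w)^+\|_{L^p}\leq C\eta^{1/\max\{p,2\}}N$. By (A4) and (A3), $0\leq\bar w(y)\leq CN|y|$ in $\Omega\cap B_{1/8}$. Hence
\[
\Big(\fint_{B_\theta}w^p\Big)^{1/p}\leq C\big(\theta+\theta^{-d/p}\eta^{1/\max\{p,2\}}\big)N\leq\frac N2
\]
if first $\theta$ and then $\eta$ are chosen small. We conclude by iteration, since \eqref{B} gives the bound for $r\geq\theta r_0$.
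\end{proof}

\subsection{The Lipschitz estimate}
\begin{prop}\label{goode}
Let $u$ be a strong solution of \eqref{ell} with $f\in\mathcal F$, and assume \eqref{B} if $\partial\Omega\neq\emptyset$. For every $\eps>0$ there are $\delta_0,M_0>0$, independent of $u$, such that $M\geq M_0$ and $M^{\qe-q}\Phi_g(M)\leq\delta_0$ imply $|Dv|^\gamma\leq\eps M$ in Lemma \ref{dece}.
\end{prop}
\begin{proof}
Otherwise there are Hamiltonians $H_n$, solutions $u_n$ and levels $M_n\to\infty$, satisfying the assumptions uniformly, such that
\[
M_n^{\qe-q}\Phi_{g_n}(M_n)\to0,\qquad P_n:=\max_{\overline\Omega}|Dv_n|=|Dv_n(x_n)|>(\eps M_n)^{1/\gamma}.
\]

\emph{Step 1: blow-up.} Let $\rho_n=M_n^{-\nu/\gamma}$, so that $\rho_n^d=M_n^{-\qe}$, and let $E_n'=E_n\cup\{|g_n|>M_n\}$. By \eqref{decest}, H\"older's inequality and the admissibility of $\mathcal F$, for each $R>0$
\begin{equation}\label{small}
M_n|E_n'|+\int_\Omega|\zeta_n|+\int_{\Omega\cap B_{R\rho_n}(x_n)}|f_n|=o(M_n\rho_n^d).
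\end{equation}
The function $v_n(x_n+\rho_ny)/(P_n\rho_n)$ has gradient bounded by $1$ and $p$-Laplacian bounded by $2\eps^{-(p-1)/\gamma}$. By (A3), $|Dv_n|\geq P_n/2$ on a subset of $B_{\rho_n}(x_n)$ of measure at least $c(\eps)\rho_n^d$. By \eqref{small}, on most of this subset $Du_n=Dv_n$ and $H_n(\cdot,Du_n)=f_n-g_n\leq2M_n$. Hence $P_n^\gamma\leq CM_n$, and $r_n=P_n^{-\nu}$ is comparable to $\rho_n$.

Let $z_n(y)=v_n(x_n+r_ny)/(P_nr_n)$. If $\Omega=\T$ or $\dist(x_n,\partial\Omega)/r_n\to\infty$, we subtract $z_n(0)$. By (A3), up to a subsequence and rigid motions, $z_n\to z$ locally in $C^1$ up to the boundary. The limit is defined on $U=\R^d$ or on $U=\{y_d>0\}$, it vanishes on $\partial U$, and
\begin{equation}\label{attain}
|Dz|\leq1=|Dz(y_0)|\qquad\text{for some }y_0\in\overline U .
\end{equation}
The function $-\Delta_pv_n+H_n(\cdot,Dv_n)$ is bounded by $CM_n$ and equals $f_n+\zeta_n$ outside $E_n'$. So \eqref{small} and \eqref{H} give
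\begin{equation}\label{limit}
C_H^{-1}|Dz|^\gamma\leq\Delta_pz\leq C_H|Dz|^\gamma\quad\text{in }U .
\end{equation}
If $\gamma>p$, then by \eqref{HE} we also have $\Delta_pz=H_\infty(Dz)$, where $H_\infty$ is locally Lipschitz and independent of $y$.

Testing \eqref{limit} with $\chi^{\gamma/\nu}$ for a cut-off function $\chi$ gives $\fint_{B_R}|Dz|^\gamma\leq CR^{-\gamma/\nu}$ whenever $B_{2R}\subset U$. By Poincar\'e's inequality,
\begin{equation}\label{camp}
\fint_{B_R}\Big|z-\fint_{B_R}z\Big|\leq CR^\alpha\qquad\text{for every ball with }B_{2R}\subset U .
\end{equation}

If $U$ is a half-space, integrating \eqref{limit} over half-balls gives $\fint_{U\cap B_R}|Dz|^{d+\gamma}\leq C/R$. Thus $\sup_{U\cap B_R}|z|=o(R)$ by Morrey's inequality, and $z\leq0$ by (A5). Moreover, by \eqref{small}, the rescaled $u_n$ converge to $z$ locally in measure, which transfers \eqref{B} to $z$.

\emph{Step 2: the case $\gamma<p$.} By \eqref{attain} and \eqref{limit}, $|\Delta_pz|\leq C_H|Dz|^{p-1}$, so the Harnack inequality in (A4) is available.

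Let $U=\R^d$. Since $\alpha<0$, \eqref{camp} yields a constant $\bar z$ with $\fint_{B_R(y)}|z-\bar z|\leq CR^\alpha$ for all $y$ and $R$. In particular $z$ is bounded. Apply the Harnack inequality to $\sup z-z$ on $B_R(y_j)$, where $z(y_j)\to\sup z$. We get $|\sup z-\bar z|\leq CR^\alpha$ for all $R$, and likewise for $\inf z$. So $z$ is constant, contradicting \eqref{attain}.

Let $U$ be a half-space. The integral in \eqref{B} is invariant under the scaling, so $z^-\in L^{d\nu/(p-\gamma)}(U)$ by Fatou's lemma. Being Lipschitz, $z^-$ tends to zero at infinity. A negative infimum of $z$ would then be attained in $U$, which the Harnack inequality excludes. So $z=0$, again a contradiction.

\emph{Step 3: the case $\gamma=p$.} By \eqref{limit}, the functions $e^{\pm kz}$ are $p$-subharmonic.

If $U=\R^d$, then $z\in BMO$ by \eqref{camp}. The John-Nirenberg inequality and the local maximum principle in (A4), with a small exponent, give $|z-\fint_{B_{2R}}z|\leq C$ on $B_R$ for all $R$. So $z$ is bounded. By the weak Harnack inequality for $\sup e^{\pm kz}-e^{\pm kz}$, as $R\to\infty$ the function $z$ is close both to $\sup z$ and to $\inf z$ on most of $B_R$. Hence $z$ is constant.

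If $U$ is a half-space, Lemma \ref{expo}, Fatou's lemma and the local maximum principle show that $(e^{-kz}-1)^+$ is bounded. By (A5) it vanishes, so $z=0$. Both conclusions contradict \eqref{attain}.

\emph{Step 4: the case $\gamma>p$.} Where $Dz\neq0$, the equation is locally uniformly elliptic with H\"older continuous coefficients and right-hand side, so $z$ is $C^2$ there.

We first show that $y_0\notin\partial U$. If $U$ is a half-space, \eqref{B} gives $z\geq-(1-1/K)c_*y_d^\alpha$. Let
\[
\Theta(s)=\int_0^s(2+k't)^{-1/\nu}\,dt,\qquad k'>k .
\]
If $k'$ is close to $k$ and $S$ is large, then $z+\Theta(y_d)\geq0$ on $\{y_d=0\}\cup\{y_d=S\}$. Suppose that this fails somewhere in between. Then for small $\eta>0$ the function $z+\Theta(y_d)+\eta(1+|y|^2)^{1/2}$ has an interior minimum in the slab. At that point $Dz=-\Theta'e_d+O(\eta)\neq0$ and
\[
\frac{(p-1)k'}{\nu}(\Theta')^\gamma-O(\eta)\leq\Delta_pz\leq C_H(\Theta')^\gamma+O(\eta).
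\]
This is impossible for small $\eta$, since $k'>k$. Hence $-\Theta(y_d)\leq z\leq0$ in the slab, and $|Dz|\leq2^{-1/\nu}<1$ on $\partial U$.

So $y_0\in U$. Let $e=Dz(y_0)$. Near any point where $Dz=e$, the function $\partial_ez\leq1$ solves a linear uniformly elliptic equation in divergence form with bounded drift, because $|\partial_e(H_\infty(Dz))|\leq C|D\partial_ez|$. By the strong maximum principle \cite[Theorem 8.19]{GT}, the set $\{Dz=e\}$ is open. It is also closed in $U$, so $Dz\equiv e$. This contradicts \eqref{limit}.
\end{proof}

\subsection{Maximal $L^q$-regularity}
\begin{proof}[Proof of Theorem \ref{main2}]
Assume (iii), or $\Omega=\T$. Apply Proposition \ref{goode} with $\eps=\eps_0/(2C_H)$, taking $M_0\geq1/\eps$. Under its assumptions $|H(\cdot,Du)|\leq\eps_0M$ a.e. outside $E$, so \eqref{level} holds. Lemma \ref{iter} then gives (ii) for $M_1$ large. Here we take $D_0=\delta_0$ if $q=\qe$, and $D_0=2^{q+1}(1+\sup_{\mathcal F}\|f\|_q^q)$ otherwise.

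Statement (ii) implies (i), because $|Du|^\gamma\leq C(1+|f|+|g|)$.

Assume (i). Then the gradients are bounded in $L^{\gamma q}$, with $\gamma q>1$, and the functions $|Du|^{d\nu}$ are equi-integrable. Condition \eqref{B} follows from Sobolev's inequality if $\gamma<p$ and from Trudinger's inequality if $\gamma=p$. If $\gamma>p$, it follows from Morrey's inequality $|u(x)|\leq Cr^\alpha\|Du\|_{L^{d\nu}(\Omega\cap B_{2r}(x))}$, where $r=\dist(x,\partial\Omega)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nat}]
For $j>0$ and $\varphi=(e^{-ku}-e^{kj})^+$, the computation leading to \eqref{W} gives
\[
\int_\Omega|D\varphi|^p\leq\int_\Omega V_j(\varphi+e^{kj})^{p-1}\varphi,\qquad V_j=k^{p-1}\big(|f|+C_H-\lambda j^{p-1}\big)^+ .
\]
Let $s=q$ if $q=d/p$, and $\max\{1,d/p\}<s<q$ otherwise. Then $\|V_j\|_{L^s}\to0$ as $j\to\infty$, uniformly in $f$. For a fixed large $j$, the embedding $W_0^{1,p}\subset L^{ps'}$ therefore bounds $\|D\varphi\|_{L^p}$. The same argument applies to $-u$, so $\int_\Omega e^{pk|u|}\leq C$. Hence \eqref{B} holds and $f-\lambda|u|^{p-2}u$ varies in an admissible set. Theorem \ref{main2} applies, and the last assertion follows from \cite[Lemma 9.17]{GT}.
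\end{proof}

\section{Further consequences and some open problems}\label{sec:open}
By \eqref{tail} and Hardy's inequality, $g$ and $|Du|^\gamma$ belong to the Lorentz space $L(s,t)$ whenever $f$ does and $q<s<\infty$. Since $\qe<d$, for $d\geq2$ strong solutions of \eqref{ell} on $\T$ with $f\in L(d,1)$ have $\Delta_pu\in L(d,1)$. Their gradient is then continuous by \cite{KM}. For $p=2$ this confirms an expectation stated in \cite{G}.

The bound in Theorem \ref{main} cannot be linear in $\|f\|_{L^q}$, for any finite $q$. Indeed, the choice $\ell^\nu=4R$ in the proof of Proposition \ref{counter} makes both $\||Du|^\gamma\|_q$ and $\||Du|^\gamma\|_q/\|f\|_q$ diverge. We do not claim that the power $q/(q-\qp)$ is the best one.

Several cases are not covered here. For the parabolic equation we have treated neither boundary conditions, nor interior estimates, nor Hamiltonians that are merely measurable in $x$. We have also not considered the range $\gamma\leq\max\{1,p-1\}$, part of which is the subject of \cite{GL}. Finally, Lemma \ref{dec} relies on the divergence structure, so fully nonlinear diffusions would need a different decomposition.

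\appendix
\section{Auxiliary results}\label{app}
\begin{itemize}
\item[(A1)] Let $\mu>0$. If $G$ and the initial datum are smooth and periodic, then $\partial_tz-\dv A_\mu(Dz)=G(x,t,Dz)$ has a smooth solution, which can be continued as long as $Dz$ stays bounded \cite[Chapter V]{LSU}.

\item[(A2)] Let $z_n$ be regular solutions of $\partial_tz_n-\dv A_{\mu_n}(Dz_n)=F_n$ on $\T_\Lambda\times[0,S]$, with $0\leq\mu_n\to0$. Assume that $z_n(0)$, $Dz_n$ and $F_n$ are uniformly bounded. Then $|z_n(x,t)-z_n(x,s)|\leq C|t-s|^{1/2}$ for $|t-s|\leq1$. Along a subsequence $z_n\to z$ uniformly, $Dz_n\to Dz$ a.e., $F_n\to F$ weakly-$*$, and $\partial_tz-\Delta_pz=F$.

Indeed, the spatial mollification of $z_n$ at scale $\eta\leq1$ is within $C\eta$ of $z_n$ and has time derivative at most $C/\eta$. This gives the time modulus and the uniform convergence. Testing the difference of two equations with $z_n-z_j$ and using \eqref{mono} shows that the gradients converge in measure.

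\item[(A3)] A weak solution $z\in W^{1,p}$ of $-\Delta_pz=F$ with $F\in L^\infty$ is locally of class $C^{1,\vartheta}$ for some $\vartheta>0$, up to any $C^2$ portion of the boundary on which it vanishes. The local estimates depend only on $d,p$, the geometry, $\|z\|_\infty$ and $\|F\|_\infty$ \cite{DiB,Lie}.

\item[(A4)] Let $w\geq0$ in $B_{2R}$. If $\Delta_pw\geq0$, then $\sup_{B_R}w\leq C(s)(\fint_{B_{2R}}w^s)^{1/s}$ for every $s>0$. If $\Delta_pw\leq0$, then $(\fint_{B_R}w^s)^{1/s}\leq C\inf_{B_R}w$ for some $s>0$. See \cite[Chapter 3]{HKM}. The first estimate also applies to the extension by zero of a nonnegative subsolution that vanishes on the boundary. If $w$ is bounded and $|\Delta_pw|\leq b|Dw|^{p-1}$, then $\sup_{B_R}w\leq C(d,p,b,R)\inf_{B_R}w$ \cite{Tru}.

\item[(A5)] Let $w$ be $p$-subharmonic in a half-space $U$ and continuous in $\overline U$. If $w\leq0$ on $\partial U$ and $\sup_{U\cap B_R}w^+=o(R)$ as $R\to\infty$, then $w\leq0$ \cite{Lind}.
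\end{itemize}

\end{document}
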